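\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\uh{\upharpoonright}
\newcommand{\QI}{\Pi^1_1}
\newcommand{\DI}{\Delta^1_1}

\begin{document}
\title[Lowness for higher Kurtz randomness]{Lowness for higher Kurtz randomness\\ via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kjos-Hanssen, Nies, Stephan and Yu proved that a real is low for $\DI$-Kurtz
randomness if and only if it is low for $\DI$-Kurtz tests, if and only if it is
$\DI$-dominated and $\DI$-semi-traceable. We give a short, self-contained proof.
The dominating function and the semi-tracing function are both read off from the
Walsh coefficients of a sequence of clopen sets.
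\end{abstract}

\maketitle

\section{Introduction}

\noindent
An oracle is low for a randomness notion if every random real stays random
relative to it. Although this is a condition about null sets, it often has a
description in which measure plays no part. For Kurtz randomness, where the tests
are the null $\Pi^0_1$ classes, the search for such a description was begun by
Downey, Griffiths and Reid \cite{DGR}. Work of Stephan and Yu \cite{SY}, completed
by Greenberg and Miller \cite{GM}, showed that the low oracles are those of
hyperimmune-free degree that compute no diagonally nonrecursive function.

Kjos-Hanssen, Nies, Stephan and Yu \cite{KNSY} took the closed null $\DI$ sets as
tests. Their main theorem says that lowness for the resulting randomness notion,
and lowness for its tests, are each equivalent to being $\DI$-dominated and
$\DI$-semi-traceable. The purpose of this paper is to prove that theorem
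(Theorem \ref{theorem main} below) more simply.

The difficulty lies in showing that lowness implies semi-traceability. Here
\cite{KNSY} quotes a construction of finite trees from \cite{GM}, which is the
combinatorial core of that paper. Domination is obtained by a separate argument.
Each property is first derived from lowness for tests, and is then derived from
lowness for randomness by building a Kurtz random real by finite extensions. The
corresponding problem in set theory was solved earlier by Bartoszy\'nski and
Shelah \cite{BS}, who follow the increments of conditional measure along a
carefully chosen partition of $\omega$ into intervals. The passage between the two
subjects is discussed in \cite{BBNN,GKT}.

We replace these constructions by one estimate. Code a function $f$ into an
infinite set $A$, and consider the coin-tossing measure in which the bits in $A$
are set to $0$. The measure of a clopen set is then the sum of its Walsh
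coefficients over the finite subsets of $A$. So a small clopen set to which this
measure gives substantial weight must have a large coefficient at some subset of
$A$, and the maximum of that subset codes an initial segment of $f$. By Parseval's
identity, large coefficients are few. We list them by size and let the $j$th one
guess $f(j)$. The same coefficients give a bound on $f$. Since we only need a test
of positive weight, rather than one that covers a given closed set, countable
additivity takes the place of the finite extension arguments.

Several ingredients are borrowed. The closed set of reals that vanish on $A$ is
the test used in \cite{BS,GM,KNSY}. Letting the $j$th candidate for a block of
values supply the $j$th value is a familiar device; see \cite{Bar,BS}. The
identities in Section \ref{section walsh} are standard in the analysis of Boolean
functions \cite{OD}, and second moment estimates have been used before for
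infinite subsets of random sets \cite{KH}. The easy direction, Theorem
\ref{theorem sufficient}, is proved essentially as in \cite{SY,KNSY}. What we
believe to be new is the use of Walsh coefficients and of the measure attached to
$A$ in Lemmas \ref{lemma large coefficient} and \ref{lemma necessary}.

\section{Preliminaries}

\noindent
Our reference for hyperarithmetic theory is Sacks \cite{Sacks}. Reals are members
of $2^\omega$, identified with subsets of $\omega$, and $\mu$ is the fair-coin
measure. We write $f\le_h x$ if $f$ is $\DI(x)$. Fix an effective list
$E_0,E_1,\ldots$ of the clopen sets, each presented by a finite set of strings.

A finite sequence $\sigma$ of numbers is coded by
$\prod_{i<|\sigma|}p_i^{\sigma(i)+1}$, where $p_0,p_1,\ldots$ are the primes. Thus
the code of $\sigma$ exceeds the entries of $\sigma$ and the codes of its proper
initial segments. Let $(a)_j=\sigma(j)$ if $a$ codes a sequence $\sigma$ of length
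greater than $j$, and let $(a)_j=0$ otherwise. We put $\max\emptyset=0$.

Apart from the basic closure properties of $\DI(x)$ and $\QI(x)$, the only result
we quote in the proof is the following form of number uniformization.

\begin{theorem}[Kreisel; see {\cite[Chapter II]{Sacks}}]\label{theorem kreisel}
If $R\subseteq\omega\times\omega$ is $\QI(x)$ and $\forall k\,\exists e\,R(k,e)$,
then some function $f\le_h x$ satisfies $R(k,f(k))$ for all $k$.
\end{theorem}

\begin{lemma}\label{lemma covers}
If $P$ is a closed null $\DI(x)$ set, then there is $f\le_h x$ such that
$P\subseteq E_{f(k)}$ and $\mu(E_{f(k)})\le 4^{-k}$ for all $k$.
\end{lemma}

\begin{proof}
Being closed, $P$ is the intersection of a decreasing sequence of clopen sets, and
their measures tend to $\mu(P)=0$. So Theorem \ref{theorem kreisel} applies to the
$\QI(x)$ relation
``$\mu(E_e)\le 4^{-k}$ and $\forall z\,(z\in P\to z\in E_e)$''.
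\end{proof}

\section{Walsh coefficients of small clopen sets}\label{section walsh}

\noindent
The letter $F$ ranges over finite subsets of $\omega$. Let
$\chi_F(z)=(-1)^{|z\cap F|}$. For $A\subseteq\omega$, let $\mu_A$ be the
probability measure on $2^\omega$ under which the bits in $A$ are $0$ and the
other bits are independent fair coins. By independence,
\begin{equation}\label{equation character}
\int\chi_F\,d\mu_A=
\begin{cases}1&\text{if }F\subseteq A,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Since $\mu=\mu_\emptyset$ and $\chi_F\chi_{F'}=\chi_{F\triangle F'}$, the
functions $\chi_F$ are orthonormal with respect to $\mu$.

The \emph{Walsh coefficients} of a clopen set $C$ are the rational numbers
\[
\widehat C(F)=\int_C\chi_F\,d\mu .
\]
Clearly $|\widehat C(F)|\le\mu(C)=\widehat C(\emptyset)$. Suppose that $C$ depends
only on the bits below $d$. The real-valued functions of these bits form a space
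of dimension $2^d$, so the $\chi_F$ with $F\subseteq\{0,\ldots,d-1\}$ are an
orthonormal basis for it. Hence $\widehat C(F)=0$ for all other $F$, and the
characteristic function of $C$ is the finite sum $\sum_F\widehat C(F)\chi_F$.
Integrating its square against $\mu$ gives Parseval's identity
\begin{equation}\label{equation parseval}
\mu(C)=\sum_F\widehat C(F)^2,
\end{equation}
while integrating the sum itself against $\mu_A$ gives, by
\eqref{equation character},
\begin{equation}\label{equation subcube}
\mu_A(C)=\sum_{F\subseteq A}\widehat C(F).
\end{equation}

\begin{lemma}\label{lemma large coefficient}
Let $A=\{a_0<a_1<\cdots\}$ be infinite, and let $C$ be a clopen set with
$\mu(C)\le 4^{-k}$ and $\mu_A(C)>3\cdot 2^{-k}$. Then there are $n\ge k$ and
$F\subseteq A$ with $\max F=a_n$ and $|\widehat C(F)|>4^{-n}$.
\end{lemma}

\begin{proof}
Each of the $2^k$ subsets of $\{a_0,\ldots,a_{k-1}\}$ contributes at most
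$\mu(C)\le 4^{-k}$ to \eqref{equation subcube}. Any other finite subset of $A$ has
greatest element $a_n$ for some $n\ge k$, and for each $n$ there are $2^n$ such
sets. If the conclusion failed, we would have
\[
\mu_A(C)\le 2^k4^{-k}+\sum_{n\ge k}2^n4^{-n}=3\cdot 2^{-k}.\qedhere
\]
\end{proof}

\section{Lowness for higher Kurtz randomness}

\noindent
The following notions are those of \cite{KNSY}, with tests described by closed
null sets rather than by their complements.

\begin{definition}
A real is \emph{$\DI(x)$-Kurtz random} if it lies in no closed null $\DI(x)$ set;
we omit $x$ when $x=\emptyset$. A real $x$ is
\begin{itemize}
\item[(i)] \emph{low for $\DI$-Kurtz randomness} if every $\DI$-Kurtz random real
is $\DI(x)$-Kurtz random;
\item[(ii)] \emph{low for $\DI$-Kurtz tests} if every closed null $\DI(x)$ set is
contained in a closed null $\DI$ set;
\item[(iii)] \emph{$\DI$-dominated} if for every function $f\le_h x$ there is a
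$\DI$ function $h$ with $f(n)<h(n)$ for all $n$;
\item[(iv)] \emph{$\DI$-semi-traceable} if for every function $f\le_h x$ there is
a $\DI$ function $g$ with $f(n)=g(n)$ for infinitely many $n$.
\end{itemize}
\end{definition}

\begin{theorem}\label{theorem sufficient}
Every $\DI$-dominated and $\DI$-semi-traceable real $x$ is low for $\DI$-Kurtz
tests.
\end{theorem}

\begin{proof}
Given a closed null $\DI(x)$ set $P$, take $f\le_h x$ as in Lemma
\ref{lemma covers}, and a $\DI$ function $g$ that agrees with $f$ infinitely
often. The function sending $n$ to the least $m\ge n$ with $f(m)=g(m)$ is
$\DI(x)$, so it is dominated by a $\DI$ function $h$. Let $G_m=E_{g(m)}$ if this
set has measure at most $4^{-m}$, and let $G_m=\emptyset$ otherwise. Put
\[
Q=\bigcap_n\ \bigcup_{n\le m<h(n)}G_m .
\]
Then $Q$ is closed and $\DI$. It is null because the $n$th union has measure at
most $\sum_{m\ge n}4^{-m}$. It contains $P$ because each union has a term
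$G_m=E_{f(m)}$.
\end{proof}

\noindent
For the converse we obtain both properties from a single test.

\begin{lemma}\label{lemma necessary}
Every real $x$ that is low for $\DI$-Kurtz randomness is $\DI$-dominated and
$\DI$-semi-traceable.
\end{lemma}

\begin{proof}
Let $f\le_h x$. Let $a_n$ be the code of $f\uh 16^n$, and let
$A=\{a_0<a_1<\cdots\}$. Then $P=\{z\mid z\cap A=\emptyset\}$ is a closed null
$\DI(x)$ set, and $\mu_A(P)=1$. By lowness, $P$ is covered by the closed null
$\DI$ sets. There are only countably many of these, so one of them, say $Q$, has
$\mu_A(Q)>0$.

By Lemma \ref{lemma covers} there is a $\DI$ sequence of clopen sets
$C_k\supseteq Q$ with $\mu(C_k)\le 4^{-k}$. For all sufficiently large $k$ we have
$\mu_A(C_k)\ge\mu_A(Q)>3\cdot 2^{-k}$, so Lemma \ref{lemma large coefficient}
provides $n$ and $F$ with
\begin{equation}\label{equation witness}
n\ge k,\qquad \max F=a_n,\qquad |\widehat{C_k}(F)|>4^{-n}.
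\end{equation}

\medskip
\noindent
\emph{Domination.} Let $h(k)$ be least such that $C_k$ depends only on the bits
below $h(k)$. For large $k$, the coefficient in \eqref{equation witness} is
nonzero, so
\[
f(k)<a_k\le a_n=\max F<h(k).
\]
Thus a finite modification of the $\DI$ function $h$ dominates $f$.

\medskip
\noindent
\emph{Semi-traceability.} Consider the pairs $(k,F)$ with $k\ge1$ and
$\widehat{C_k}(F)\ne0$, and call $|\widehat{C_k}(F)|$ the size of the pair. By
\eqref{equation parseval}, the squares of the sizes sum to
$\sum_{k\ge1}\mu(C_k)<1$. Hence, for each $n$, fewer than $16^n$ pairs have size
greater than $4^{-n}$. List all the pairs as $(k_0,F_0),(k_1,F_1),\ldots$ in order
of decreasing size, breaking ties in a fixed effective way, and define
\[
g(j)=(\max F_j)_j .
\]
The list is infinite, since it includes every $(k,\emptyset)$ with $k\ge 1$. It is
recursive in the sequence $(C_k)$, since $C_k$ contributes a computable finite set
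of pairs, each of size at most $4^{-k}$. So $g$ is a total $\DI$ function.

For large $k$, the pair $(k,F)$ from \eqref{equation witness} has size greater
than $4^{-n}$, so it occurs in the list at some position $j<16^n$. As $a_n$ codes
$f\uh16^n$, we get
\[
g(j)=(a_n)_j=f(j).
\]
Different values of $k$ give different positions $j$. Therefore $g$ agrees with
$f$ infinitely often.
\end{proof}

\noindent
This gives the characterization.

\begin{theorem}[Kjos-Hanssen, Nies, Stephan and Yu \cite{KNSY}]\label{theorem main}
The following conditions on a real $x$ are equivalent.
\begin{itemize}
\item[(1)] $x$ is low for $\DI$-Kurtz tests.
\item[(2)] $x$ is low for $\DI$-Kurtz randomness.
\item[(3)] $x$ is $\DI$-dominated and $\DI$-semi-traceable.
\end{itemize}
\end{theorem}

\begin{proof}
The implication from (1) to (2) is immediate from the definitions. Lemma
\ref{lemma necessary} shows that (2) implies (3), and Theorem
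\ref{theorem sufficient} shows that (3) implies (1).
\end{proof}

\noindent
Higher recursion theory was needed only for Lemma \ref{lemma covers}. For a null
$\Pi^0_1(x)$ class, the covers in that lemma can be found recursively in $x$. The
same proof therefore shows that lowness for Kurtz tests and lowness for Kurtz
randomness are each equivalent to being recursively dominated and recursively
semi-traceable. Among recursively dominated reals, the semi-traceable ones are
those that compute no diagonally nonrecursive function \cite{KMS}, so we also
recover the characterization of \cite{SY,GM}.

\begin{thebibliography}{99}

\bibitem{Bar}
T.~Bartoszy\'nski.
Combinatorial aspects of measure and category.
\emph{Fund. Math.}, 127(3):225--239, 1987.

\bibitem{BS}
T.~Bartoszy\'nski and S.~Shelah.
Closed measure zero sets.
\emph{Ann. Pure Appl. Logic}, 58(2):93--110, 1992. arXiv:math/9905123.

\bibitem{BBNN}
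J.~Brendle, A.~Brooke-Taylor, K.~M. Ng, and A.~Nies.
An analogy between cardinal characteristics and highness properties of oracles.
arXiv:1404.2839, 2014.

\bibitem{DGR}
R.~Downey, E.~Griffiths, and S.~Reid.
On Kurtz randomness.
\emph{Theoret. Comput. Sci.}, 321(2--3):249--270, 2004.

\bibitem{GKT}
N.~Greenberg, R.~Kuyper, and D.~Turetsky.
Cardinal invariants, non-lowness classes, and Weihrauch reducibility.
\emph{Computability}, 8(3--4):305--346, 2019.

\bibitem{GM}
N.~Greenberg and J.~S. Miller.
Lowness for Kurtz randomness.
\emph{J. Symbolic Logic}, 74(2):665--678, 2009.

\bibitem{KH}
B.~Kjos-Hanssen.
Infinite subsets of random sets of integers.
\emph{Math. Res. Lett.}, 16(1):103--110, 2009.

\bibitem{KMS}
B.~Kjos-Hanssen, W.~Merkle, and F.~Stephan.
Kolmogorov complexity and the recursion theorem.
\emph{Trans. Amer. Math. Soc.}, 363(10):5465--5480, 2011.

\bibitem{KNSY}
B.~Kjos-Hanssen, A.~Nies, F.~Stephan, and L.~Yu.
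Higher Kurtz randomness.
\emph{Ann. Pure Appl. Logic}, 161(10):1280--1290, 2010. arXiv:1408.2896.

\bibitem{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{Sacks}
G.~E. Sacks.
\emph{Higher Recursion Theory}.
Perspectives in Mathematical Logic. Springer, 1990.

\bibitem{SY}
F.~Stephan and L.~Yu.
Lowness for weakly 1-generic and Kurtz-random.
In \emph{Theory and Applications of Models of Computation}, volume 3959 of
Lecture Notes in Comput. Sci., pages 756--764. Springer, 2006.

\end{thebibliography}

\end{document}
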